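\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\brho}{\bar\rho}

\title{Any number of bidders, every equilibrium: the limit of the
discretized certificate in first-price auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient learning with $m$-piece linear bids in a symmetric first-price
auction has a local convergence certificate when the Jacobian at the
discretized equilibrium is coercive. Lubin found a closed form for the limit
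of the best coercivity constant. He proved it for two and three bidders, and
for four under an amplitude bound, and conjectured it in general. We prove
the conjecture. For every number $n$ of bidders and every positive density
with Lipschitz derivative, discretized equilibria exist, and the constant
converges to the conjectured value along every choice of them. If the second
derivative of the density has bounded variation, the error is $O(m^{-2/3})$,
and this exponent is optimal. The Lipschitz hypothesis cannot be weakened to
H\"older continuity, because the density can resonate with the grid. The same
resonance shows that a positive limit does not force a positive certificate
on every grid. For $n\ge5$ and nonzero curvature of the equilibrium at the top
value, the weighted constant diverges like $-m^{(n-4)/(n-1)}$. The main tool
is a one-sided maximum principle for the nonlinear equilibrium equations. No
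step uses a computer.
\end{abstract}

\noindent\textbf{Keywords.} first-price auction, learning in auctions,
convergence certificates, Galerkin method, discrete maximum principle

\section{Introduction}

A learner stores her bid function through finitely many parameters. The
points where she can come to rest are therefore equilibria of a discretized
game, and her local behaviour depends on the Jacobian there. Monotone operator
theory does not apply to the first-price auction \cite{BLOPW}, so Lubin
\cite{Lubin} studied the coercivity of this Jacobian directly. He found that
for piecewise-linear bids its best constant need not approach that of the
continuous game. The slopes of the discretized equilibrium alternate from
piece to piece, and the alternation leaves a trace in the limit.

\paragraph{The object.} Let $c_m$ be the best constant on the grid with $m$
pieces. The characterization theorem of \cite{Lubin} states that
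$c_m\to\min_{[0,1]}E_F$ for an explicit function $E_F$ of the prior $F$. It is
proved for $F\in C^5$ with positive density, at one locally unique
equilibrium, for $n\in\{2,3\}$. For $n=4$ it is proved when the top curvature
is small or, with computer assistance, when an amplitude is at most $8.2419$.
The other cases are Conjecture~6.7 there. The obstacle is a layer of low
values in which the alternation is of order one and linearization fails.

\paragraph{The answer in one sentence.} The limit is $\min E_F$ for every
number of bidders and at every discretized equilibrium, because positivity of
the slopes already damps the alternation enough to control the layer.

\paragraph{Main results.}
\begin{enumerate}
\item \emph{Equilibria exist and have bounded slopes}
(Proposition~\ref{prop:exist}, Theorem~\ref{thm:slopes}). The upper and lower
bounds are uniform in $m$ and hold inside the layer.
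\item \emph{The conjecture holds} (Theorem~\ref{thm:limit}). For all $n\ge2$
and all positive densities $f$ with $f'$ Lipschitz, $c_m\to\min E_F$ along
every choice of equilibria. If $f''$ has bounded variation, the error is
$O(m^{-2/3})$, and this order is attained (Proposition~\ref{prop:rate}).
\item \emph{The smoothness is sharp} (Theorem~\ref{thm:holder}). There is a
positive density with $f'$ H\"older of every order below one and
$\liminf c_m=-\infty$.
\item \emph{A positive limit does not give positivity at every $m$}
(Corollary~\ref{cor:allm}). This answers the question of
\cite[Section~6.5]{Lubin}.
\item \emph{The weighted certificate diverges for $n\ge5$}
(Theorem~\ref{thm:weighted}). This was seen numerically in \cite{Lubin}; we
prove it and find the exact order.
\end{enumerate}

\paragraph{How to read the paper.} Sections~\ref{sec:related}
and~\ref{sec:setting} give the background and notation. Three arcs follow:
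the bounds valid at every equilibrium (Section~\ref{sec:I}), the oscillation
law and the limit (Section~\ref{sec:II}), and the ways the limit can fail
(Section~\ref{sec:III}). Section~\ref{sec:open} says what is not proved. All
proofs are in Appendix~\ref{app:proofs}; they do not assume any theorem of
\cite{Lubin}.

\section{Related work}\label{sec:related}

\paragraph{The certificate and its limit.} The closest work is \cite{Lubin}.
From it we take the function $E_F$, the shape of the oscillation law, the
decomposition of the form into knot masses, the splitting of these masses
between adjacent pieces, and the two-periodic inequality with its test
functions. The proofs there apply Newton--Kantorovich near an approximate
solution, and at four bidders match it to a verified layer. We replace this
part by a priori estimates for arbitrary solutions.

\paragraph{Learning in auctions.} Bichler, Lunowa, Oberlechner, Pieroth and
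Wohlmuth \cite{BLOPW} showed that the monotonicity and Minty conditions fail
in the first-price auction. H\"ohener and Bichler \cite{HB} search numerically
for Lyapunov certificates on coarse piecewise-linear spaces in Bertrand
competition with affine equilibria. Bichler, Hierhager and H\"ohener
\cite{BHH} prove global convergence of the symmetric dynamics in function
space, and of a monotone grid scheme, by comparison. Their scheme differs from
the Galerkin system studied here.

\paragraph{Parasitic modes.} The alternation resembles the parasitic mode of
the leapfrog method. Following even and odd knots separately is a standard
device in that theory \cite{SS,HLW}, and growth driven by a periodic
coefficient appears in \cite{LTS}. Here the equations are nonlinear, singular
at $v=0$, and constrained at both ends of the interval.

\section{Setting}\label{sec:setting}

\paragraph{The auction and the operator.} There are $n\ge2$ bidders with
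independent values of distribution $F$ and density $f$ on $[0,1]$. Put
\[
 N=n-1,\qquad G=F^N,\qquad q=G'f,\qquad \rho=G/G'.
\]
The symmetric equilibrium $\beta$ is given by
$s:=v-\beta=G^{-1}\int_0^vG$. Its inverse slope $U=1/\beta'$ satisfies
\begin{equation}\label{eq:ode}
 sU=\rho,\qquad sU'+U=1+\rho'.
\end{equation}
The operator is $\mathcal F(b)=G-G'(v-b)/b'$, paired in $L^2(f\,dv)$. Let
$\cP$ be the class of priors with $f>0$ on $[0,1]$ and $f'$ Lipschitz. For
$F\in\cP$ the functions $F/v$, $\rho/v$, $s/v$, $q/v^{N-1}$ and $U$ are
positive and $C^{1,1}$ on $[0,1]$.

\paragraph{The spaces.} Let $h=1/m$, $v_k=kh$ and $I_j=[v_{j-1},v_j]$. The
space $V_m$ consists of the continuous functions that are affine on each $I_j$
and vanish at $0$. Its basis is the hats $\varphi_1,\dots,\varphi_m$, the last
a half hat. For $b\in V_m$ write $b_k=b(v_k)$, $\sigma_j$ for the slope on
$I_j$, and $u_j=1/\sigma_j$. As in \cite{Lubin}, an \emph{$m$-space
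equilibrium} is a $b\in V_m$ with positive slopes such that
\begin{equation}\label{eq:galerkin}
 \Phi_k(b):=\int_0^1q\Bigl(\frac{v-b}{b'}-\rho\Bigr)\varphi_k\,dv=0,
 \qquad k=1,\dots,m.
\end{equation}

\paragraph{The certificate and the limit function.} At such a $b$, the form
$\langle D\mathcal F(b)\eta,\eta\rangle$ and its best constant are
\[
 \cQ(\eta)=\int_0^1q\Bigl(\frac{\eta^2}{b'}
   +\frac{(v-b)\eta\eta'}{b'^2}\Bigr)dv,\qquad
 c_m(b)=\min_{0\ne\eta\in V_m}\frac{\cQ(\eta)}{M(\eta)},\qquad
 M(\eta)=\int_0^1f\eta^2dv.
\]
Define
\[
 w_F=\frac{G(F-fs)}{2Ns^2},\quad \tau=-GU',\quad
 H=(\beta'^2f^2G)^{-1/3},\quad \zeta=\frac{\tau(1)}3\,\frac{GH}{H(1)},
\]
\[
 E_F=\frac{w_F}f+\tau-\sqrt{\tau^2+3\zeta^2}.
\]
By \eqref{eq:ode}, $w_F,\tau,\zeta,E_F$ are the functions
$w_F,\tau_F,\zeta_F,E_F^{\rm osc}$ of \cite{Lubin}. They are continuous on
$[0,1]$ whenever $f$ is positive and $C^1$. We also use
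$\lambda=q'/q$ and $\Omega=sH=(sG/q^2)^{1/3}$. Since $(\log sG)'=1/s$,
\begin{equation}\label{eq:Omega}
 \frac{\Omega'}\Omega=\frac1{3s}-\frac23\lambda,\qquad
 \Omega\asymp v^{1-N/3},\qquad H\asymp v^{-N/3}.
\end{equation}

\paragraph{Constants.} Unless stated otherwise, the positive constants $c,C$,
the constants in $O(\cdot)$ and $\asymp$, and the threshold in ``large $m$''
depend only on $n$, $\min f$ and $\|f\|_{C^{1,1}}$. They never depend on the
choice of equilibrium.

\section{Arc I: every equilibrium, where the slopes stay bounded}\label{sec:I}

This arc asks what follows from \eqref{eq:galerkin} and positive slopes alone.
First, there is always a solution.

\begin{proposition}[existence]\label{prop:exist}
If $f$ is continuous and positive on $[0,1]$, there is an $m$-space
equilibrium for every $n\ge2$ and $m\ge1$.
\end{proposition}

The error scale at the knot $v_k$ is
\[
 \eps_k=hv_k^{-\gamma},\qquad
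 \gamma=\begin{cases}1/3,&n=2,\\ 1,&n=3,\\ 4/3,&n=4,\\ N/3,&n\ge5,\end{cases}
 \qquad \bar\eps_k=\eps_k+\frac1k.
\]

\begin{theorem}[uniform bounds]\label{thm:slopes}
Let $n\ge2$ and $F\in\cP$. For large $m$, every $m$-space equilibrium
satisfies, for $1\le k\le m$,
\[
 c\le\sigma_k\le C,\qquad |\sigma_k-\beta'(v_k)|\le C\eps_k,\qquad
 |b_k-\beta(v_k)|\le Cv_k\eps_k.
\]
\end{theorem}

\subsection*{What the arc proves, and how}
Two weighted averages on each piece turn \eqref{eq:galerkin} into an exact
recursion. The harmonic mean inequality shows that bids never fall more than
$O(h)$ below $\beta$. As the recursion runs down from the top, the alternation
is damped at a rate inversely proportional to the margin $v-b$, so an upper
bound on the margin is a lower bound on the damping. This controls the
alternation before anything is known about how flat a piece can be. Nearly
flat pieces are then excluded by the same inequality.

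\section{Arc II: the oscillation law and the limit}\label{sec:II}

The certificate depends on the jumps of the inverse slope, so we need them to
precision $o(h)$. One term in them records how the prior looks at the scale of
the grid. Let $\varphi(x)=(1-|x|)_+$ and
$\Gamma=\varphi*\varphi-\frac12\mathbf 1_{[-1,1]}$. For $2\le j\le m-2$ put
\[
 R_j=h^2\int_{-2}^2\rho''(v_j+hx)\Gamma(x)\,dx,
\]
and let
\[
 S_k=\sum_{\substack{k<j\le m-2\\ j-k\text{ odd}}}\frac{R_j}{\Omega(v_{j+1})},
 \qquad \cR_m=\frac1h\sum_{j=2}^{m-2}|R_j|.
\]
Since $\int\Gamma=0$, we have
$|R_j|\le Ch\inf_{a}\int_{v_{j-2}}^{v_{j+2}}|\rho''-a|$. Approximating
$\rho''$ in $L^1$ by continuous functions shows that $\cR_m\to0$ for each
$F\in\cP$. If $f''$ has bounded variation, so has $\rho''$, and
$\cR_m\le C_Fh$.

\begin{theorem}[the oscillation law]\label{thm:law}
Let $n\ge2$ and $F\in\cP$. For large $m$, every $m$-space equilibrium
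satisfies, for $1\le k<m$,
\[
 u_{k+1}-u_k=hU'(v_k)
 -H(v_k)\Bigl[(-1)^{m-k}\frac{hU'(1)}{3H(1)}+2S_k\Bigr]
 +O(\eps_k\bar\eps_k).
\]
Moreover $|S_k|\le Ch\cR_m(1+1/\Omega(v_k))$.
\end{theorem}

Suppose $n\ge5$ and $\beta''(1)\ne0$. The alternating term then has size
$\eps_k$. It dominates the error when $\eps_k$ is small, and it cannot
describe the bounded slopes when $\eps_k$ is large. So the layer has order
$m^{(n-4)/(n-1)}$ knots. This is wider than the estimate $m^{(n-4)/(n+2)}$ of
\cite{Lubin}, which comes from comparing bids rather than slopes.

\begin{theorem}[the limit of the certificate]\label{thm:limit}
Let $n\ge2$ and $F\in\cP$. For every sequence $b^{(m)}$ of $m$-space
equilibria,
\[
 \lim_{m\to\infty}c_m(b^{(m)})=\min_{[0,1]}E_F.
\]
More precisely, let $\delta_m=h+\cR_m$ for $n\ge3$ and
$\delta_m=h^{2/3}+\cR_m$ for $n=2$. For large $m$ and every equilibrium,
\[
 -C\delta_m\le c_m(b)-\min E_F\le C_F\,(h^{2/3}+\cR_m),
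\]
where $C_F$ depends on $n$ and $F$. In particular the error is $O(m^{-2/3})$
if $f''$ has bounded variation.
\end{theorem}

This contains the conjecture of \cite{Lubin}. The exponent $2/3$ is that of
the Airy asymptotics proved for $n\le4$ in \cite[Theorem~6.14]{Lubin}. It
remains optimal for more bidders.

\begin{proposition}[the exponent is attained]\label{prop:rate}
For every $n\ge3$ there are $F\in\cP$, with $f''$ of bounded variation, and
$c>0$ such that $c_m(b)\ge\min E_F+cm^{-2/3}$ for all large $m$ and every
equilibrium.
\end{proposition}

\subsection*{What the arc proves, and how}
With the bounds of Arc~I, two steps of the recursion give a scalar equation
with integrating factor $\Omega$, and the last row supplies its initial value.
The error in the law is large in the layer. However, the jumps enter the
certificate multiplied by $G\asymp v^{n-1}$, and this factor makes the error
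uniformly small. The shape of the layer is never needed.

\section{Arc III: where the characterization stops}\label{sec:III}

The sum $S_k$ vanishes at leading order for a fixed prior. For a prior tuned
to the grid it can be as large as we like.

\begin{theorem}[resonance]\label{thm:resonance}
Let $n\ge2$, let $F_0$ have a positive $C^\infty$ density $f_0$ on $[0,1]$,
and let $L,\delta>0$ and $0<\alpha<1$. For every sufficiently large $m$ there
is a prior $F$ with positive $C^\infty$ density such that
\[
 \|f-f_0\|_{C^{1,\alpha}}<\delta,\qquad \|E_F-E_{F_0}\|_\infty<\delta,
\]
and $c_m(b)<-L$ at every $m$-space equilibrium for $F$.
\end{theorem}

For two bidders and the uniform prior, $E_{F_0}\equiv1$. This gives:

\begin{corollary}[no positivity at every $m$]\label{cor:allm}
For $n=2$ there are a smooth prior with $\min E_F>0.99$ and a grid on which
$c_m(b)<0$ at every equilibrium.
\end{corollary}

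\begin{theorem}[the smoothness threshold]\label{thm:holder}
For every $n\ge2$ there are a positive density
$f\in\bigcap_{\alpha<1}C^{1,\alpha}[0,1]$ and grids $m_i\to\infty$ such that
$c_{m_i}(b)<-i$ at every $m_i$-space equilibrium. So the conclusion of
Theorem~\ref{thm:limit} fails, although $E_F$ is continuous.
\end{theorem}

The layer becomes visible when the norm vanishes at the bottom. Let
$c_m^\vartheta(b)$ be the best constant of $\cQ$ relative to
$\int\vartheta f\eta^2$. The weight $\vartheta=w_F/f$ used in \cite{Lubin}
satisfies the next hypothesis whenever $w_F>0$ on $(0,1]$.

\begin{theorem}[the weighted geometry]\label{thm:weighted}
Let $n\ge5$, $F\in\cP$ and $\beta''(1)\ne0$, and let
$\vartheta\asymp v^{n-2}$ on $(0,1]$. For large $m$ and every equilibrium,
\[
 -Cm^{(n-4)/(n-1)}\le c_m^\vartheta(b)\le-cm^{(n-4)/(n-1)},
\]
with constants depending on $n$, $F$ and $\vartheta$.
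\end{theorem}

\subsection*{What the arc proves, and how}
In each case a single hat detects a large negative knot mass. In the first
three statements the mass is produced by a ripple of period $2h$ in the
density. In the last it sits at the edge of the layer.

\section{Conclusion and open problems}\label{sec:open}

The formula $\min E_F$ gives the limit for any number of bidders, and we have
located the smoothness it needs and its worst-case rate. The following are not
proved here.
\begin{enumerate}
\item \emph{Uniqueness.} Our estimates cover all equilibria, but we do not
show that there is only one on a fine grid.
\item \emph{The profile of the layer.} We find its width and bound its slopes.
Its shape would be needed for the constant in Theorem~\ref{thm:weighted} and
for the weighted limit at $n=4$.
\item \emph{Densities that vanish at an endpoint.} These lie outside $\cP$,
as they lie outside the conjecture.
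\end{enumerate}

\appendix
\section{Proofs}\label{app:proofs}

The proofs follow the order of the arcs. In a formula about the knot $v_k$, a
function written without an argument is evaluated at $v_k$.

\subsection{Arc I: every equilibrium}

\subsubsection{The rows and existence}

Let $\varphi_0$ be the half hat at $0$, and put
\[
 A_j=\int_{I_j}q\varphi_{j-1},\quad B_j=\int_{I_j}q\varphi_j,\quad
 p_j^-=\frac1{A_j}\int_{I_j}vq\varphi_{j-1},\quad
 p_j^+=\frac1{B_j}\int_{I_j}vq\varphi_j.
\]
The ratio $\varphi_j/\varphi_{j-1}$ increases on $I_j$, so
$v_{j-1}<p_j^-<p_j^+<v_j$. Define
\[
 d_j=p_j^+-p_j^-,\qquad e_k=p_{k+1}^--p_k^+,\qquad r_k=B_k/A_{k+1},
\]
\[
 t_k=p_{k+1}^--b_k,\qquad X_j=u_jt_{j-1},\qquad Y_j=u_j(p_j^+-b_j).
\]
Note that $Y_j=X_j+d_ju_j-h$. On both pieces adjacent to $v_k$ we have
$(v-b)/b'=(v-b_k)/b'-(v-v_k)$. Hence
\begin{equation}\label{eq:row}
 \Phi_k=B_kY_k+A_{k+1}X_{k+1}-\int q\,(\rho+v-v_k)\varphi_k,
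\end{equation}
where the second term is absent for $k=m$.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\Psi_j=\sum_{k\ge j}\Phi_k$, with $\Psi_{m+1}=0$. Apply Brouwer's theorem
to the map that sends a slope vector $\sigma\in[\delta,1/\delta]^m$ to the
projection of $\sigma+\Psi$ on this cube. At a fixed point, $\Psi_j\le0$
unless $\sigma_j=1/\delta$, and $\Psi_j\ge0$ unless $\sigma_j=\delta$.

If $\sigma_j\ge m$, then $b\ge1$ beyond $v_j$, so
$\Psi_j\le\sigma_j^{-1}\int_0^1q-\int_{I_j}q\rho\varphi_j$. This is negative
for large $\sigma_j$. The slopes of the fixed points are therefore bounded
independently of $\delta$. For small $\delta$ it follows that $\Psi_j\le0$ for
all $j$, with equality when $\sigma_j>\delta$.

Let $\delta\to0$ along a convergent subsequence. Suppose the limit has a
maximal run $I_i,\dots,I_l$ of flat pieces, at height $a$. For small $\delta$
we have $\Psi_{l+1}=0$, so $\Phi_l\le0$. In \eqref{eq:row} with $k=l$, the
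factor $u_l$ tends to infinity while the other terms stay bounded. Thus
$a\ge p_l^+>0$, and in particular $i>1$. Likewise $\Psi_{i-1}=0$ gives
$\Phi_{i-1}\ge0$, and $u_i\to\infty$ forces $a\le p_i^-$. This contradicts
$p_i^-<p_l^+$. So the limit has positive slopes, and all its $\Psi_j$ vanish.
\end{proof}

From now on $F\in\cP$, $m$ is large, and $b$ is any equilibrium. Put
\[
 \brho_k=\frac{\int q(\rho+v-v_k)\varphi_k}{\int q\varphi_k}\quad(1\le k<m),
 \qquad \brho_0=0,\qquad \brho_m=\rho(1),
\]
\[
 \theta_k=h+\brho_k-\brho_{k-1},\qquad y_k=Y_k-\brho_k\quad(1\le k\le m),
 \qquad y_0=-X_1,\qquad r_0=1.
\]
For $1\le k<m$, the definition of $y_k$ and the equation $\Phi_k=0$ read
\begin{equation}\label{eq:knot}
 u_k(t_k-e_k)=\brho_k+y_k,\qquad u_{k+1}t_k=\brho_k-r_ky_k,
\end{equation}
and hence
\begin{equation}\label{eq:mean}
 r_ku_k(t_k-e_k)+u_{k+1}t_k=(1+r_k)\brho_k.
\end{equation}
The identity $Y_k=X_k+d_ku_k-h$ becomes
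\begin{equation}\label{eq:one}
 y_k+r_{k-1}y_{k-1}=d_ku_k-\theta_k\qquad(1\le k\le m).
\end{equation}
Two consecutive instances give, for $1\le k<m$,
\begin{equation}\label{eq:two}
 y_{k+1}-r_kr_{k-1}y_{k-1}
 =d_{k+1}u_{k+1}-r_kd_ku_k-\theta_{k+1}+r_k\theta_k.
\end{equation}
The last row says that $Y_m$ is the $q\varphi_m$-average of $\rho+v-1$, so
\begin{equation}\label{eq:top}
 y_m=-\tfrac h3(1+\rho'(1))+O(h^2).
\end{equation}

\begin{lemma}[coefficients]\label{lem:coef}
Let $\kappa_k=h+(N-1)/k$, so that $\kappa_k\le C/k$. For $k\ge1$, whenever the
quantities are defined, $r_k\asymp1$, $d_k\asymp h$, $\brho_k\asymp v_k$, and
\begin{gather*}
 r_k=1-\tfrac23h\lambda+O(\kappa_k^2),\qquad d_k=\tfrac h3+O(h\kappa_k^2),\\
 v_k-p_k^+=\tfrac h3+O(h\kappa_k),\qquad e_k=\tfrac{2h}3+O(h\kappa_k),\\
 \brho_k=\rho+O(h\kappa_k),\qquad \theta_k=h(1+\rho')+O(h\kappa_k).
\end{gather*}
For $2\le k\le m-2$,
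\[
 \theta_{k+1}-\theta_k
 =\tfrac h2\bigl(\rho'(v_{k+1})-\rho'(v_{k-1})\bigr)+R_k+O(h\kappa_k^2).
\]
\end{lemma}

\begin{proof}
Since $q\asymp v^{N-1}$, we have $A_k\asymp B_k\asymp hv_k^{N-1}$ and
$r_k\asymp1$. Also $d_k\asymp h$, because $hd_k/4$ is at least the variance of
$v$ under the normalized weight $q$ on $I_k$.

For $|x|\le1$ we have $q(v_k+hx)=q(v_k)(1+h\lambda x+O(\kappa_k^2))$, with
$h|\lambda|\le C\kappa_k$. Integrating against the hats gives the expansions
of $r_k$ and $p_k^\pm$. The first-order corrections to $p_k^+$ and $p_k^-$
both equal $h^2\lambda/18$, so they cancel in $d_k$. With
$\hat\rho_k=h^{-1}\int\rho\varphi_k=\rho+O(h^2)$, the same integration gives
\[
 \brho_k=\hat\rho_k+\tfrac16h^2\lambda(1+\rho')+O(h\kappa_k^2)
 \qquad(1\le k<m).
\]
The middle term changes by $O(h\kappa_k^2)$ from one knot to the next. The
second difference of $\hat\rho_k$ is
$h^2\int\rho''(v_k+hx)(\varphi*\varphi)(x)\,dx$. This proves the expansions of
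$\brho_k$ and $\theta_k$. Finally $\lambda\ge-C$, so
$\int q(v-v_k)\varphi_k\ge-Ch^2\int q\varphi_k$. Hence $\brho_k\asymp v_k$
also for small $k$.
\end{proof}

\begin{lemma}[crude bounds]\label{lem:crude}
We have $0<t_k<v_{k+1}$ for $0\le k<m$, and $b_m<1$. For $1\le j\le m$,
\[
 0<X_j\le Cv_j,\qquad -h<Y_j\le Cv_j,\qquad |y_j|\le Cv_j,\qquad
 \frac1{Cj}\le\sigma_j\le j+1.
\]
\end{lemma}

\begin{proof}
Clearly $t_0>0$. If $t_k\le0$ for some $k\ge1$, the left side of
\eqref{eq:mean} is negative, which is impossible. So $X_j>0$ and
$b_k<v_{k+1}$. By \eqref{eq:top}, $0<Y_m\le C$, so $b_m<1$. These bounds give
$\sigma_j\le j+1$. By \eqref{eq:mean}, $r_kY_k<(1+r_k)\brho_k$. The rest
follows from $Y_j=X_j+d_ju_j-h$.
\end{proof}

\subsubsection{The one-sided maximum principle}

Write $x_k=\beta(v_k)-b_k$ and $a_k=\max(-y_k,0)$.

\begin{lemma}[bids are not too low]\label{lem:low}
For all $k$, $x_k\le Ch$. Hence $t_k\le s(v_k)+Ch$.
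\end{lemma}

\begin{proof}
Let $1\le k<m$. Both $t_k$ and $t_k-e_k$ are at least $v_k-b_k-h$. If this
number is positive, \eqref{eq:mean} and Lemma~\ref{lem:coef} give
$u_k+u_{k+1}\le2\rho(1+C/k)/(v_k-b_k-h)$. Since
$\sigma_k+\sigma_{k+1}\ge4/(u_k+u_{k+1})$ and $v_k-b_k\le C\rho$, we get
\[
 \sigma_k+\sigma_{k+1}\ge\frac{2(v_k-b_k)}\rho-\frac Ck
 =2\beta'+\frac{2x_k}\rho-\frac Ck.
\]
This is also true, trivially, if $v_k-b_k\le h$. As $b$ increases,
$x_k\ge x_{k+1}-Ch$. Therefore
\[
 x_{k+1}-x_{k-1}\le-\frac{2h}\rho x_{k+1}+\frac{Ch}k.
\]
Since $h/\rho\asymp1/k$, it follows that $x_{k+1}\le\max(x_{k-1},C'h)$. We
conclude from $x_0=0$ and $x_1\le Ch$.
\end{proof}

\begin{lemma}[damping]\label{lem:damp}
There is a constant $K$ such that, for $K\le k<m$ and
$\max(t_k,h)\le T\le2v_k$,
\[
 a_{k-1}\le\max\Bigl\{Ch,\
 \Bigl(1+\frac43h\lambda-\frac{2h}{3T}+\frac{Ch}{kT}\Bigr)a_{k+1}
 +\frac{Ch^2}T\Bigr\}.
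\]
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant. If $y_k\le C_1h$, then \eqref{eq:one} and
$u_k>0$ give $r_{k-1}y_{k-1}\ge-C_1h-\theta_k$, so $a_{k-1}\le Ch$.

Suppose $y_k>C_1h$. By \eqref{eq:knot}, $0<t_k-e_k<t_k$, so
$u_kt_k\ge\brho_k+y_k$. Using the second equation of \eqref{eq:knot} as well,
\[
 t_k(r_kd_ku_k-d_{k+1}u_{k+1})
 \ge r_k(d_k+d_{k+1})y_k+(r_kd_k-d_{k+1})\brho_k
 \ge\tfrac{2h}3\bigl[(1-C/k)y_k-Ch\bigr].
\]
The constant in the bracket does not depend on $C_1$. So the bracket is
positive when $C_1$ and $K$ are large, and after dividing by $t_k$ we may
replace $t_k$ by $T$. Next, \eqref{eq:one} at $k+1$, together with $y_k>0$,
gives $y_k\ge(1-C/k)a_{k+1}-Ch$. Also $\theta_{k+1}-r_k\theta_k=O(h/k)$.
Substituting in \eqref{eq:two} and using $y_{k+1}\ge-a_{k+1}$,
\[
 r_kr_{k-1}y_{k-1}\ge-\Bigl(1-\frac{2h}{3T}\Bigl(1-\frac Ck\Bigr)\Bigr)a_{k+1}
 -\frac{Ch^2}T-\frac{Ch}k.
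\]
To finish, use $1/(r_kr_{k-1})=1+\frac43h\lambda+O(k^{-2})$ and $1/k\le2h/T$.
\end{proof}

\begin{lemma}[the amplitude]\label{lem:amp}
For $1\le k\le m$, $a_k\le Ch$ if $n\le3$, and $a_k\le Cv_k\eps_k$ if $n\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:top} and \eqref{eq:one}, $a_m,a_{m-1}\le Ch$. For bounded $k$ the
claim follows from Lemma~\ref{lem:crude}. For the other $k$,
Lemma~\ref{lem:low} allows $T=s(v_k)+Ch$ in Lemma~\ref{lem:damp}. Write
$\Omega_k=\Omega(v_k)$. By \eqref{eq:Omega} the multiplier of $a_{k+1}$ is
$\Omega_{k-1}/\Omega_{k+1}+O(k^{-2})$. Thus
\[
 \frac{a_{k-1}}{\Omega_{k-1}}\le\max\Bigl\{\frac{Ch}{\Omega_{k-1}},\
 \Bigl(1+\frac C{k^2}\Bigr)\frac{a_{k+1}}{\Omega_{k+1}}
 +\frac{Ch}{k\,\Omega_{k-1}}\Bigr\}.
\]
Iterating from the top gives
$a_k\le Chv_k^{1-N/3}\bigl(1+\int_{v_k}^1v^{N/3-2}dv\bigr)$. This is $O(h)$
for $N\le2$, $O(h\log(e/v_k))$ for $N=3$, and $O(hv_k^{1-N/3})$ for $N\ge4$.
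\end{proof}

\subsubsection{The slope bounds}

\begin{lemma}\label{lem:slopes}
We have $u_j\asymp1$ for all $j$, and $t_k\asymp v_k$ for $1\le k<m$.
\end{lemma}

\begin{proof}
\emph{No flat pieces.} Choose $\delta\le1/4$ small, and then $K_1$ large in
terms of $\delta$. In this step $C$ does not depend on $\delta$. Suppose that
$K_1\le k<m$ and $t_k\le\delta v_k$. We claim that $Y_k\ge\brho_k/20$.

For $k\ge m/2$ this follows from Lemma~\ref{lem:amp}. Otherwise let
$l=\lfloor\delta k/2\rfloor$. Since $b$ increases,
$t_j\le t_k+(j-k+1)h\le3\delta v_k$ for $k\le j\le k+2l$. Apply
Lemma~\ref{lem:damp} at $j=k+1,k+3,\dots,k+2l-1$ with $T=3\delta v_k$. Each
multiplier is at most
\[
 1+\frac Ck-\frac2{9\delta k}+\frac C{\delta k^2}\le1-\frac1{5\delta k},
\]
and the additive terms sum to at most $Ch$. By Lemma~\ref{lem:crude},
$a_{k+2l}\le\brho_{k+2l}+h\le(1+C\delta)\brho_k$. Hence
\[
 a_k\le e^{-1/11}(1+C\delta)\brho_k+Ch\le0.95\,\brho_k,
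\]
which proves the claim.

The claim gives $\sigma_k=(t_k-e_k)/Y_k\le C\delta\le1/4$. As
$d_k+e_k\ge3h/4$,
\[
 t_{k-1}=t_k-d_k-e_k+h\sigma_k\le t_k-h/2\le\delta v_{k-1}.
\]
So the supposition passes from $k$ to $k-1$, down to $K_1$. Then
$0<t_{K_1}\le kh/4-(k-K_1)h/2$, which forces $k<2K_1$. Thus $t_k>\delta v_k$
for $2K_1\le k<m$, and there $u_{k+1}=X_{k+1}/t_k\le C/\delta$. The remaining
pieces are covered by Lemma~\ref{lem:crude}. Now $\delta$ is fixed, all $u_j$
are bounded, and \eqref{eq:mean} gives $t_k\ge cv_k$ for $1\le k<m$.

\emph{No steep pieces.} Choose a constant $K_2$ such that $t_j-e_j\ge cv_j$,
and so $Y_j>0$, for $K_2\le j<m$. By \eqref{eq:two} and the bounds on $u_j$
and $y_j$, we have $|Y_{j+2}-Y_j|\le Ch$. For $K_2\le k\le m/2$ and
$0\le i<k/2$ it follows that $\sigma_{k+2i}\ge cv_k/(Y_k+Cih)$. Summing over
$i$,
\[
 2v_k>b_{2k-1}\ge c'v_k\log\Bigl(1+\frac{Cv_k}{2Y_k}\Bigr).
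\]
So $Y_k\ge cv_k$. The same holds for $k>m/2$ by Lemma~\ref{lem:amp}. Therefore
$\sigma_k\le v_k/Y_k\le C$ for $k\ge K_2$, and Lemma~\ref{lem:crude} covers
$k<K_2$.
\end{proof}

\begin{lemma}[relaxation]\label{lem:relax}
Let $0\le\gamma'\le N$ and $\eps'_k=hv_k^{-\gamma'}$. If
$u_k(v_k-b_k)=\rho+O(v_k\eps'_k)$ for $1\le k\le m$, then
$x_k=O(v_k\eps'_k)$ and $\sigma_k=\beta'+O(\eps'_k)$.
\end{lemma}

\begin{proof}
Multiplying by the bounded number $\sigma_k$ gives
$\sigma_k=\beta'+x_k/\rho+O(\eps'_k)$. Hence
$(1+h/\rho)x_k=x_{k-1}+O(h\eps'_k)$. Here $1+h/\rho=1+N/k+O(h)$ and $x_0=0$,
so $|x_k|\le C\sum_{j\le k}(j/k)^Nh\eps'_j\le Cv_k\eps'_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
The slope bounds are Lemma~\ref{lem:slopes}. With them, \eqref{eq:one} gives
$|y_k|\le C(h+a_k+a_{k-1})$. By Lemma~\ref{lem:amp}, for every $n\ge2$,
\begin{equation}\label{eq:ybound}
 |y_k|\le C(h+v_k\eps_k).
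\end{equation}
Moreover
\begin{equation}\label{eq:margin}
 u_k(v_k-b_k)=\brho_k+y_k+u_k(v_k-p_k^+).
\end{equation}
For $n\ge3$ the right side is $\rho+O(v_k\eps_k)$, and Lemma~\ref{lem:relax}
completes the proof.

\emph{Two bidders.} Here $\kappa_k=h$. The argument just given, with
$\gamma'=1$, yields $y_k=O(h)$ and $x_k=O(h)$. We must improve this near the
bottom. Put $\tilde y_k=y_k+2h/3$. Since $\rho'(0)=1$, equations
\eqref{eq:one}, \eqref{eq:two} and \eqref{eq:knot} give, in turn,
\begin{align}
 \tilde y_k+\tilde y_{k-1}&=\tfrac h3(u_k-2)+O(hv_k),\label{eq:n2}\\
 \tilde y_{k+1}-\tilde y_{k-1}&=\tfrac h3(u_{k+1}-u_k)+O(h^2),\notag\\
 t_k(u_{k+1}-u_k)&=-4\tilde y_k-2\tilde y_{k-1}+O(hv_k).\notag
\end{align}
Let $\xi_k=\pm(-1)^k\tilde y_k$, with the sign chosen so that $\xi_0\ge0$. From
$\tilde y_0=-\frac h3(u_1-2)+O(h^2)$ and the three equations we get
\begin{equation}\label{eq:xi}
 \xi_1=2\xi_0+O(h^2),\qquad
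 \xi_{k+1}=\xi_{k-1}+\pi_k(2\xi_k-\xi_{k-1})+O(h^2),
\end{equation}
where $\pi_k=2h/(3t_k)=\frac4{3k}+O(k^{-2}+h)$. Fix a large constant $K$ such
that $\pi_k\le1$ for $k\ge K$. Let $\underline\xi_k=\min(\xi_{k-1},\xi_k)$.

Suppose $\underline\xi_k\ge0$. If $\pi_k\le1$, then
$\xi_{k+1}\ge(1+\pi_k)\underline\xi_k-Ch^2$. If $\pi_k>1$, then $k<K$ and
$t_k<2h/3$, so $Y_k\le Ch^2$. This has two consequences. First,
$\tilde y_k\le-h/3+Ch^2$, so $\xi_k=-\tilde y_k$ and
$\xi_{k-1}=\tilde y_{k-1}$. Second, $d_ku_k\le Y_k+h$ gives $u_k\le3+Ch$. By
\eqref{eq:n2}, $\xi_{k-1}-\xi_k\le h/3+Ch^2\le\xi_k+C'h^2$. So
\eqref{eq:xi} gives $\xi_{k+1}\ge\xi_{k-1}-Ch^2$ in this case.

Assume that $\xi_0\ge Lh^{5/3}$ with $L$ large. The two cases show that
$\underline\xi_K\ge\xi_0-Ch^2$. For $k\ge K$, as long as
$\underline\xi_k\ge Ch^2$,
\[
 \underline\xi_{k+2}\ge
 \Bigl(1+\frac4{3k}-C(k^{-2}+h)\Bigr)\underline\xi_k-Ch^2.
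\]
The product of these factors from $K$ to $k$, in steps of two, is
$\asymp k^{2/3}$, and $h^2\sum_{j\le m}j^{-2/3}\le Ch^{5/3}$. By induction
$\underline\xi_k\ge c(L-C)k^{2/3}h^{5/3}$ for $k=K,K+2,\dots$ up to $m-1$ or
$m$. At the last index this contradicts $y_k=O(h)$. Hence
$\xi_0\le Ch^{5/3}$.

Now let $\overline\xi_k=\max(|\xi_{k-1}|,|\xi_k|)$. By \eqref{eq:xi},
$\overline\xi_k\le Ch^{5/3}$ for $k\le K+1$, and for $k\ge K$
\[
 \overline\xi_{k+2}\le
 \Bigl(1+\frac4{3k}+C(k^{-2}+h)\Bigr)\overline\xi_k+Ch^2.
\]
So $\overline\xi_k\le Ck^{2/3}h^{5/3}=Chv_k^{2/3}$. By \eqref{eq:n2}, the
right side of \eqref{eq:margin} is
$\rho+2\tilde y_k+\tilde y_{k-1}+O(hv_k)=\rho+O(hv_k^{2/3})$. Apply
Lemma~\ref{lem:relax} with $\gamma'=1/3$.
\end{proof}

\subsection{Arc II: the law and the limit}

\subsubsection{The oscillation law}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $D_k=u_{k+1}-u_k$. By Theorem~\ref{thm:slopes},
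\[
 u_k=U+O(\eps_k),\qquad D_k=O(\eps_k),\qquad t_k=s+O(v_k\bar\eps_k).
\]
We also use $\kappa_k\le C\eps_k$ and $\kappa_kv_k\le Ch$. With
\eqref{eq:ybound} these give $\kappa_k|y_k|\le Ch\eps_k$. Put
\[
 \psi=\tfrac16U-\tfrac12(1+\rho'),\qquad z_k=y_k-h\psi(v_k).
\]
By \eqref{eq:ode}, $2\psi+\frac23U=-sU'$.

\emph{Step 1: the jump.} Subtracting the equations \eqref{eq:knot},
\[
 t_kD_k=-(1+r_k)y_k-e_ku_k=hsU'-2z_k+O(h\eps_k).
\]
Hence $z_k=O(v_k\eps_k)$, and
\begin{equation}\label{eq:Dz}
 D_k=hU'-2z_k/s+O(\eps_k\bar\eps_k).
\end{equation}

\emph{Step 2: alternation.} We have $d_ku_k-\theta_k=2h\psi+O(h\eps_k)$. So
\eqref{eq:one} gives
\begin{equation}\label{eq:alt}
 z_k+z_{k-1}=O(h\eps_k)\qquad(2\le k\le m).
\end{equation}
By \eqref{eq:top} and \eqref{eq:ode}, $z_m=\frac h6s(1)U'(1)+O(h^2)$.
Therefore
\begin{equation}\label{eq:start}
 \frac{z_k}{\Omega_k}=(-1)^{m-k}\frac{hU'(1)}{6H(1)}+O(h^2)
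 \qquad(k=m-2,\ m-1).
\end{equation}

\emph{Step 3: propagation.} Let $2\le k\le m-2$. The right side of
\eqref{eq:two} is
\begin{multline*}
 (d_{k+1}u_{k+1}-d_ku_k)-(\theta_{k+1}-\theta_k)+(1-r_k)(d_ku_k-\theta_k)\\
 =\tfrac h3D_k-\tfrac h2\bigl(\rho'(v_{k+1})-\rho'(v_{k-1})\bigr)-R_k
 +\tfrac43h^2\lambda\psi+O(h\kappa_k\eps_k).
\end{multline*}
Since $r_kr_{k-1}=1-\frac43h\lambda+O(\kappa_k^2)$, its left side is
\[
 z_{k+1}-r_kr_{k-1}z_{k-1}+\tfrac13h^2U'
 -\tfrac h2\bigl(\rho'(v_{k+1})-\rho'(v_{k-1})\bigr)
 +\tfrac43h^2\lambda\psi+O(h\kappa_k^2).
\]
Equate the two, and insert \eqref{eq:Dz} and then \eqref{eq:alt}. This gives
\[
 z_{k+1}=\Bigl(r_kr_{k-1}+\frac{2h}{3s}\Bigr)z_{k-1}-R_k
 +O(h\eps_k\bar\eps_k).
\]
By \eqref{eq:Omega} the multiplier is $\Omega_{k+1}/\Omega_{k-1}+O(k^{-2})$,
and $k^{-2}z_{k-1}=O(h\eps_k\bar\eps_k)$. So
\[
 \frac{z_{k-1}}{\Omega_{k-1}}=\frac{z_{k+1}}{\Omega_{k+1}}
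 +\frac{R_k+O(h\eps_k\bar\eps_k)}{\Omega_{k+1}}.
\]

\emph{Step 4: summation.} We have $\eps_k\bar\eps_k\asymp h^2v_k^{-\gamma''}$
with $\gamma''=\gamma+\max(\gamma,1)>N/3$. Hence
\[
 h^2+\sum_{j>k}\frac{h\eps_j\bar\eps_j}{\Omega_j}
 \le Ch^2v_k^{N/3-\gamma''}\le\frac{C\eps_k\bar\eps_k}{H(v_k)}.
\]
Summing in steps of two from \eqref{eq:start}, we obtain
\[
 \frac{z_k}{\Omega_k}=(-1)^{m-k}\frac{hU'(1)}{6H(1)}+S_k
 +O\Bigl(\frac{\eps_k\bar\eps_k}{H(v_k)}\Bigr).
\]
Substitute this in \eqref{eq:Dz}, using $\Omega/s=H$. The bound on $S_k$
follows from $\max_{[v_k,1]}1/\Omega\le C(1+1/\Omega_k)$.
\end{proof}

\subsubsection{The form}

Write $\eta_k=\eta(v_k)$. Integration by parts on each piece gives the
knot-mass decomposition of \cite{Lubin}:
\begin{equation}\label{eq:form}
 \cQ(\eta)=\int_0^1\omega\eta^2+\sum_{k=1}^{m-1}\mu_k\eta_k^2
 +\tfrac12q(1)(1-b_m)u_m^2\eta_m^2.
\end{equation}
Here, with $u=1/b'$,
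\[
 \omega=\tfrac32qu-\tfrac12u^2\bigl(q'(v-b)+q\bigr),\qquad
 \mu_k=-\tfrac12q(v_k)(v_k-b_k)(u_k+u_{k+1})D_k.
\]
Replace $(u,b)$ by $(U,\beta)$ in $\omega$, and use $s'=1-\beta'$ and
$qsU=Gf$. The result is
\[
 qU-\tfrac12(GfU)'+GfU'=w_F-f\tau,
\]
where $w_F=qU-\frac12(GfU)'$ follows on differentiating $GfU=GF/(Ns)$. Put
$W=w_F/f-\tau$. Theorem~\ref{thm:slopes} gives
$\mu_k=-GfD_k+O(v_k^N\eps_k^2)$. With Theorem~\ref{thm:law} we obtain
\begin{align}
 \omega&=fW+O(v_k^{N-1}\eps_k)\quad\text{on }I_k,\label{eq:omega}\\
 \mu_k&=hf\bigl(\tau-(-1)^{m-k}\zeta\bigr)+2GfHS_k
 +O(v_k^N\eps_k\bar\eps_k).\label{eq:mu}
\end{align}
For $n\ge3$ we have $1\le\gamma\le N/2\le N-1$. So the errors in
\eqref{eq:omega} and \eqref{eq:mu} are $O(h)$ and $O(h^2)$, down to the first
knot. For $n=2$ they are $O(h^{2/3})$ and $O(h^{5/3})$. In all cases
$GH|S_k|\le Ch\cR_m(GH+G/s)\le Ch\cR_m$. The functions $W$ and $\tau$ are
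Lipschitz. The function $\zeta$ is $v^{2N/3}$ times a Lipschitz function, so
it varies by $O(\delta_m)$ on each piece.

Next we use the two-periodic inequality of \cite{Lubin}, written as a square.
Let $g=\frac13\bigl(2\tau-\sqrt{\tau^2+3\zeta^2}\bigr)$, so that $W+3g=E_F$.
The two numbers
\[
 \tfrac12(\tau\pm\zeta)-g
 =\tfrac16\bigl(2\sqrt{\tau^2+3\zeta^2}-\tau\pm3\zeta\bigr)
\]
are nonnegative by Cauchy--Schwarz, and their product is $g^2/4$. Write them
as $\alpha_\pm^2$, with $2\alpha_+\alpha_-=g$. Then
\[
 P_v(\eta_+,\eta_-):=\tfrac12(\tau+\zeta)\eta_+^2+\tfrac12(\tau-\zeta)\eta_-^2
 -g(\eta_+^2+\eta_+\eta_-+\eta_-^2)=(\alpha_+\eta_+-\alpha_-\eta_-)^2,
\]
with all coefficients taken at $v$.

Call the knot $k$ a plus knot if $m-k$ is odd, and a minus knot otherwise. On
$I_j$ let $\eta_\pm$ be the values of $\eta$ at the plus and minus endpoints,
and put
\[
 P_j=P_{v_j}(\eta_+,\eta_-),\qquad
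 M_j=\int_{I_j}f\eta^2
 =\tfrac h3f(v_j)(\eta_+^2+\eta_+\eta_-+\eta_-^2)(1+O(h)).
\]
In \eqref{eq:form}, give half of each knot mass to each adjacent piece. The
half mass missing at $v_m$ is $O(h)$, and we take it from the boundary term,
whose coefficient is $\asymp1$. This yields
\begin{equation}\label{eq:split}
 \cQ(\eta)=\sum_{j=1}^m\bigl[E_F(v_j)M_j+hf(v_j)P_j\bigr]
 +\nu_m\eta_m^2+O(\delta_m)M(\eta),\qquad \nu_m\asymp1.
\end{equation}

\subsubsection{The limit and its rate}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The lower bound follows from \eqref{eq:split}, because $P_j\ge0$.

For the upper bound let $\hat v$ minimize $E_F$. Then $E_F$ and the
coefficients of the form $P_v$ are Lipschitz near $\hat v$. This is clear for
$n\ge3$. For $n=2$, either $\zeta\equiv0$, or
$E_F(v)=E_F(0)-cv^{2/3}+O(v)$ with $c>0$, and then $\hat v>0$.

Take $L=\lceil h^{-1/3}\rceil$ consecutive pieces $I_{i+1},\dots,I_{i+L}$ whose
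union contains $\hat v$. Let $(\xi_+,\xi_-)$ be a unit null vector of
$P_{\hat v}$. For $i\le k\le i+L$ put $\eta_k=\xi_\pm\sin(\pi(k-i)/L)$, with
the sign of the knot $k$, and put $\eta_k=0$ elsewhere. Then
$\eta_0=\eta_m=0$ and $M(\eta)\asymp hL$. On the chosen pieces
\[
 P_j\le C_F(L^{-2}+hL),\qquad E_F(v_j)\le E_F(\hat v)+C_FhL.
\]
So \eqref{eq:split} gives
$\cQ(\eta)/M(\eta)\le E_F(\hat v)+C_F(h^{2/3}+\delta_m)$. The convergence
follows from $\cR_m\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Constants in this proof may depend on $F$. Suppose that $f''$ has bounded
variation and that
\begin{equation}\label{eq:well}
 \tau(1)\ne0,\qquad E_F(v)\ge E_F(1)+c(1-v)\quad\text{on }[0,1].
\end{equation}
By \eqref{eq:split},
\[
 \cQ-E_F(1)M\ge c\Bigl[\sum_j(1-v_j)M_j+h\sum_jP_j+\eta_m^2\Bigr]-ChM.
\]
Since $\zeta(1)=\tau(1)/3\ne0$, we have $g(1)\ne0$. So $\alpha_\pm$ can be
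chosen Lipschitz and nonzero near $1$. The numbers
$\xi_k=\alpha_\pm(v_k)\eta_k$, with the sign of the knot $k$, then satisfy
$|\xi_j-\xi_{j-1}|\le P_j^{1/2}+Ch|\eta_{j-1}|$. Let
$L=\lceil h^{-1/3}\rceil$. Summing from the top and using Cauchy--Schwarz,
\[
 \sum_{k\ge m-L}\eta_k^2\le
 C\Bigl(L\eta_m^2+L^2\sum_jP_j+L^2h^2\sum_{k\ge m-L}\eta_k^2\Bigr).
\]
The last term is absorbed on the left. So the last $L$ pieces have total mass
at most $Ch^{-2/3}(\eta_m^2+h\sum_jP_j)$. On the other pieces
$1-v_j\ge h^{2/3}$. Hence $c_m\ge E_F(1)+ch^{2/3}-Ch$.

It remains to satisfy \eqref{eq:well}. Take $f$ proportional to
$1-\frac n{2\ell}(v-1+\ell)_+^2$ and let $\ell\to0$, so that $f\to1$
uniformly. In general
\[
 \tau=\frac G{\beta'}\Bigl(\frac{f'}f+\frac{1-\beta'}s-\frac fF\Bigr).
\]
On $[1-\ell,1]$ this gives $\tau=-\frac{n^2}{N\ell}(v-1+\ell)+o(1)$ and
$\tau'\sim-n^2/(N\ell)$. There $|\zeta|$ is bounded below, and $w_F/f$ and
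$\zeta$ have derivatives bounded uniformly in $\ell$. So $E_F'<-1$ on this
interval for small $\ell$. On $[0,1-\ell]$ the prior is linear, so $\tau=0$,
$w_F\ge0$ and $E_F\ge-n^2/(\sqrt3N)-o(1)$. Finally
$E_F(1)=n/2-(1+2/\sqrt3)n^2/N+o(1)$ lies below this bound by a fixed amount.
So \eqref{eq:well} holds for small $\ell$.
\end{proof}

\subsection{Arc III: where the characterization stops}

\begin{proof}[Proof of Theorem~\ref{thm:resonance}]
Fix a nonzero $\chi\in C_c^\infty(1/2,3/4)$ with $\chi\ge0$, and a number
$\Lambda>0$. Put
\[
 F=F_0+\Lambda h^3\chi(v)\sin(\pi v/h).
\]
In this proof the error terms may depend on $\Lambda$. As $h\to0$, the density
$f$ stays bounded in $C^{1,1}$ and tends to $f_0$ in $C^{1,\alpha}$. So
\eqref{eq:omega} and \eqref{eq:mu} hold uniformly. Also $F=F_0$ on $[0,1/2]$.
Hence $W,\tau,\zeta,E_F$ converge uniformly to their values for $F_0$, and so
do $H$ and $\Omega$ on $[1/8,1]$. A subscript $0$ refers to $F_0$.

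Differentiating $\rho=F/(Nf)$ twice gives
\[
 \rho''=\rho_0''+\Lambda\pi^3\frac{\rho_0\chi}{f_0}\cos(\pi v/h)+O(h).
\]
The kernel $\Gamma$ is even, has integral zero, and satisfies
$\int\Gamma(x)\cos(\pi x)\,dx=16/\pi^4$. Therefore
\[
 R_j=(-1)^j\frac{16\Lambda}\pi h^2\frac{\rho_0\chi}{f_0}(v_j)+O(h^3).
\]
Choose an even $k$ with $|v_k-1/4|\le h$. The sum $S_k$ runs over odd $j$, so
\[
 S_k=-\frac{8\Lambda}\pi h\int_0^1\frac{\rho_0\chi}{f_0\Omega_0}\,dv+o(h).
\]
By \eqref{eq:form}, \eqref{eq:omega} and \eqref{eq:mu},
\[
 c_m(b)\le\frac{\cQ(\varphi_k)}{M(\varphi_k)}\le C_0-c_0\Lambda+o(1)
\]
at every equilibrium, where $C_0$ and $c_0>0$ do not depend on $\Lambda$. Take
$\Lambda$ large, and then $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Start from $f_1=1$. For $i\ge2$, Theorem~\ref{thm:resonance} gives a smooth
positive density $f_i$ and a grid $m_i\ge i$ such that $c_{m_i}<-i$ at every
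equilibrium for $f_i$. The norm $\|f_i-f_{i-1}\|_{C^{1,1-1/i}}$ can be made as
small as we wish. We take $m_i$ large enough for Lemma~\ref{lem:crude} to
apply to $f_i$.

The property ``$c_{m_i}<-i$ at every equilibrium'' holds on a uniform
neighbourhood of $f_i$. If not, there are densities tending uniformly to $f_i$
with equilibria at which $c_{m_i}\ge-i$. On this fixed grid, the quantities
$r_k,d_k,\brho_k$ and $Y_m$ depend continuously on the density and are
positive. The proof of Lemma~\ref{lem:crude} therefore bounds the slopes of
these equilibria above and below. A limit point is an equilibrium for $f_i$
with $c_{m_i}\ge-i$, a contradiction.

Choose the increments summable, and so small that the limit $f$ is at least
$1/2$ and lies in all these neighbourhoods. Then $f$ has the stated
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Here $\eps_k=hv_k^{-N/3}$ and $\bar\eps_k\le2\eps_k$. By
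Theorem~\ref{thm:slopes}, $|\omega|\le Cv^{N-1}$ and
$|\mu_k|\le Cv_k^N\min(1,\eps_k)$. Also
$hv_k^{N-1}\eta_k^2\le C\int_{I_k}\vartheta f\eta^2$, and the boundary term in
\eqref{eq:form} is nonnegative. Hence
\[
 c_m^\vartheta\ge-C-C\max_k\frac{v_k}h\min(1,\eps_k)\ge-Ch^{3/N-1}.
\]
For the other bound, $\tau(1)\ne0$ gives $h|\zeta(v_k)|\asymp v_k^N\eps_k$. By
\eqref{eq:mu},
\[
 \mu_k=-(-1)^{m-k}hf\zeta+O\bigl(v_k^N(h+\eps_k^2+\eps_k\cR_m)\bigr).
\]
Take $v_k$ within $2h$ of $Lh^{3/N}$, with the parity that makes the first
term negative. Then $\eps_k\asymp L^{-N/3}$. For a large constant $L$ and all
large $m$, it follows that $\mu_k\le-cv_k^N\eps_k$. Since
$\int\vartheta f\varphi_k^2\asymp hv_k^{N-1}$, the hat $\varphi_k$ gives
\[
 c_m^\vartheta\le C-c\,v_k\eps_k/h\le-c'h^{3/N-1}.
\]
Finally $1-3/N=(n-4)/(n-1)$.
\end{proof}

\end{document}
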